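\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SL}{{\bf SL}}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\LARGE Multiplicity lemmas for Riemann--Schwarz\\[4pt]
triangle groups, by induction on the degree.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{20pt}

\noindent{\footnotesize{\bf Abstract.} We give a short proof of Pellarin's
multiplicity estimate for polynomials in $t$, $e^t$ and the quasi-modular forms
of a Riemann--Schwarz triangle group. The usual induction on the dimension of
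algebraic cycles is replaced by an induction on the degree of a single
polynomial, driven by a linear relation between its first derivatives.}

\section{Introduction.}

Write $E_2(z),E_4(z),E_6(z)$ for the Eisenstein series, viewed as power series
in the unit disc. Nesterenko's theorem on the algebraic independence of their
values rests on the following estimate (\cite{Ne}; \cite{NP}, chapters 3
and~10).

\begin{Theorem}[Nesterenko]\label{th:nest}
There is a constant $c_1$ such that
$\ord_0P(z,E_2,E_4,E_6)\le c_1N^4$ for every non-zero polynomial $P$ of total
degree at most $N$.
\end{Theorem}

Pellarin \cite{Pe} obtained a counterpart for compact hyperbolic triangles.
Let $\alpha,\beta,\gamma$ be reciprocals of positive integers with
$0<\alpha<\beta<\gamma<1$ and $\alpha+\beta<\gamma$. The rational numbers
\[\theta_0=1-\gamma,\qquad\theta_1=\gamma-\alpha-\beta,\qquad
\theta_\infty=\beta-\alpha\]
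are positive, and their sum is less than $1$. The hypergeometric equation with
parameters $\alpha,\beta,\gamma$ has the normal form
\begin{equation}\label{eq:ode}
U''+R(z)U=0,\qquad
4R(z)=\frac a{z^2}+\frac b{(z-1)^2}+\frac c{z^2(z-1)^2},
\end{equation}
where $a+c=1-\theta_0^2$, $b+c=1-\theta_1^2$, $a+b=1-\theta_\infty^2$. To a
basis $(u_0,u_1)$ of solutions one attaches, following \cite{Zu,Pe}, the
functions
\begin{equation}\label{eq:y}
\tau=\frac{u_1}{u_0},\quad y_0=u_0u_0',\quad y_1=y_0-\frac{u_0^2}{z},\quad
y_2=y_0-\frac{u_0^2}{z-1},
\end{equation}
and $Y_i(t)=y_i(\zeta(t))$, where $\zeta$ is the inverse function of $\tau$.
By a theorem of Schwarz (\cite{Fo}, chapter XI), for a suitable basis $\tau$
maps the upper half-plane onto a hyperbolic triangle in the unit disc $B$, with
vertices $s_j=\tau(j)$ and angles $\pi\theta_j$ ($j=0,1,\infty$). By reflection
in the sides the $Y_i$ extend over $B$, with branch points at the images of the
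vertices. These are the quasi-modular forms studied in \cite{Pe}.

Analytic continuation only changes the basis, so we treat all branches at once.
By a {\em germ of $(Y_0,Y_1,Y_2)$ at $\xi\in\CC$, above $z_0\in\PP_1(\CC)$},
we mean the triple obtained from any basis for which $\tau(z)\to\xi$ as
$z\to z_0$, with $\zeta$ the corresponding local inverse. Its components are
Puiseux series in $t-\xi$ (Lemma~\ref{lem:local}), and $\ord_\xi$ denotes the
least exponent occurring in such a series. We prove the main theorem of
\cite{Pe} (th\'eor\`eme~2) for all these germs, in particular at every point
of $B$, vertices included.

\begin{Theorem}[Pellarin]\label{th:main}
For a non-zero $P\in\CC[X_1,\ldots,X_5]$ write $e_i=\deg_{X_i}P$ and
\[M_1=\min\{e_1,e_2\}+1,\qquad M_2=\max\{e_1,e_2\}+\max\{e_3,e_4,e_5\}.\]
For every $\xi$ and every germ at $\xi$, the function
$F=P(t,e^t,Y_0,Y_1,Y_2)$ satisfies
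\[\ord_\xi F\le c_2M_1M_2^4,\]
where $c_2$ depends only on $\alpha,\beta,\gamma$. If $P$ has total degree at
most $N$, then $\ord_\xi F\le c_2(2N)^5$; if also $e_1=0$ or $e_2=0$, then
$\ord_\xi F\le c_2(2N)^4$.
\end{Theorem}

The proof gives the slightly finer bound (\ref{eq:final}) below. Like the proof
in \cite{Pe}, it has a qualitative part and a quantitative part.

Let $D$ be a $\CC$-linear derivation of $\cA=\CC[X_1,\ldots,X_n]$ and let
$\kappa\in\cA$ be non-zero. Borrowing the name from \cite{Pe}, we say that
$(D,\kappa)$ has the {\em Ramanujan property} if, for $P\in\cA-\{0\}$ and
$p\in\CC^n$,
\[(D^jP)(p)=0\mbox{ for all }j\ge0\quad\Longrightarrow\quad\kappa(p)=0.\]
This says that the trajectory of $D$ through any point where $\kappa\ne0$ is
Zariski dense. It implies that $\kappa$ lies in every non-zero $D$-stable prime
ideal.

\begin{Proposition}\label{prop:ram}
Let $D$ be the derivation {\rm(\ref{eq:D})}, which expresses $d/dt$ on
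polynomials in $t,e^t,Y_0,Y_1,Y_2$, and let
$\kappa=X_2(X_3-X_4)(X_3-X_5)(X_4-X_5)$. Then $(D,\kappa)$ has the Ramanujan
property.
\end{Proposition}

An {\em arc} is an $n$-tuple $\omega$ of Puiseux series in $t-\xi$ of
non-negative order. Given an arc, we write $v(P)=\ord_\xi P(\omega)$ for
$P\in\cA$.

\begin{Proposition}\label{prop:gen}
Let $(D,\kappa)$ have the Ramanujan property, let $0\le s<n$, and suppose that
$D$ does not increase the degree in any of $X_1,\ldots,X_s$. For each
$\rho\ge0$ there is a constant $C=C(D,\kappa,\rho)$ such that every arc with
\begin{equation}\label{eq:arc}
v(\kappa)\le\rho,\qquad v(DQ)\ge v(Q)-1\quad\mbox{for all }Q\in\cA
\end{equation}
satisfies, for every non-zero $P\in\cA$ whose partial degrees are all $<N$,
\[v(P)\le C\,N^{n-s}\prod_{i=1}^s(\deg_{X_i}P+1).\]
Here $N$ is any positive integer.
\end{Proposition}

Estimates of this type originate with Nesterenko. His method, followed in
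\cite{Pe}, measures the distance from the arc to an algebraic cycle by means of
Chow forms, and bounds it by induction on the dimension with geometric,
arithmetic and metric B\'ezout theorems. The simplest earlier proof known to us
is Binyamini's \cite{Bi}, written for smooth trajectories and for arbitrary
Newton polytopes (see also \cite{Fo1}, appendix B). It replaces distances by
Samuel multiplicities. It still requires a Rolle lemma for cycles, a recursive
construction of cycles of every dimension, and a second such construction to
show that a polynomial of least degree vanishing on a variety has a derivative
of bounded order which does not. The recent global estimate of \cite{BS} also
proceeds by induction on the dimension.

In the proof below no distance or multiplicity along the arc is attached to a
variety: only polynomials have an order. B\'ezout's theorem is used once, for a
hyperplane section. Unlike \cite{Bi}, we do not make the constants explicit.

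\subsection{Plan of the article and origin of the arguments.}

Section~\ref{sec:ring} records the differential system and its behaviour at the
vertices. Section~\ref{sec:stable} proves Proposition~\ref{prop:ram}. In
\cite{Pe} this is done by classifying the stable principal ideals and then
applying Rankin brackets. We use instead the Zariski density of the monodromy
group and a comparison of weights. The density argument is classical, and
Fonseca \cite{Fo2} used it for the leaves of the Ramanujan foliation. The
algebraic independence statement that we reprove on the way goes back to Mahler
\cite{Ma} and Nishioka \cite{Ni}.

Section~\ref{sec:proof} proves Proposition~\ref{prop:gen} and then
Theorem~\ref{th:main}. The idea is as follows. Fix a large integer $k$. A count
of dimensions gives a relation $\sum_{j\le J}A_jD^jP=0$, where $J$ does not
depend on $P$ and the degrees of the $A_j$ are $k$ times smaller than those of
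$P$. Hence each prime ideal containing $P,\ldots,D^JP$ contains $\kappa$ or a
polynomial of much smaller degree (Lemma~\ref{lem:relation}). The order of $P$
is at most $J$ plus a sum of orders of such polynomials
(Lemma~\ref{lem:product}). The induction hypothesis applies to them with a gain
of a factor $k$ (Lemma~\ref{lem:small}), which absorbs all the constants.

Lemma~\ref{lem:product} is a weak form of Brownawell's product Nullstellensatz
\cite{Br}, in the geometric version of Ein and Lazarsfeld \cite{EL}; we prove
it directly, by deformation to the normal cone. Choosing a small element of a
prime ideal through its Hilbert function, as in Lemma~\ref{lem:small}, is an
idea of Nesterenko. We have not seen Lemma~\ref{lem:relation}, or the resulting
induction on the degree, used for this problem before. Only textbook results
are quoted in the proofs.

\section{The differential ring.\label{sec:ring}}

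Multiplying $u_0$ and $u_1$ by the same constant preserves $\tau$ and
multiplies the $Y_i$ by a constant, which does not affect
Theorem~\ref{th:main}. So we assume $u_0u_1'-u_0'u_1=1$. Then $\tau'=u_0^{-2}$
and $d/dt=u_0^2\,d/dz$. A dot will denote $d/dt$. Put
\[4L=a(X_3-X_4)^2+b(X_3-X_5)^2+c(X_4-X_5)^2,\]
\begin{equation}\label{eq:D}
D=\frac{\partial}{\partial X_1}+X_2\frac{\partial}{\partial X_2}
+\sum_{i=3}^5(X_i^2-L)\frac{\partial}{\partial X_i}.
\end{equation}

\begin{Lemma}\label{lem:system}
For every germ and every $\lambda\in\CC$, the tuple
$\omega=(t,\lambda e^t,Y_0,Y_1,Y_2)$ satisfies
$\frac d{dt}P(\omega)=(DP)(\omega)$ for all polynomials $P$.
\end{Lemma}

\Proof By (\ref{eq:y}),
\begin{equation}\label{eq:diff}
y_0-y_1=\frac{u_0^2}{z},\qquad y_0-y_2=\frac{u_0^2}{z-1},\qquad
y_1-y_2=\frac{u_0^2}{z(z-1)},
\end{equation}
so $L(y_0,y_1,y_2)=Ru_0^4$. Each $y_i$ has the form $u_0u_0'-gu_0^2$ with
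$g'=-g^2$. Hence
\[u_0^2y_i'=u_0^2(u_0'^2-2gu_0u_0'+g^2u_0^2)+u_0^3u_0''=y_i^2-Ru_0^4,\]
that is, $\dot Y_i=Y_i^2-L(Y_0,Y_1,Y_2)$.\eop

\subsection{Behaviour above $0,1,\infty$.}

\begin{Lemma}\label{lem:local}
Consider a germ at $\xi$ above $z_0$, and put $\omega=(t,e^t,Y_0,Y_1,Y_2)$.
If $z_0\ne0,1,\infty$, the $Y_i$ are holomorphic at $\xi$ and
$\ord_\xi\kappa(\omega)=0$. If $z_0=j\in\{0,1,\infty\}$, the $Y_i$ are Puiseux
series of order exactly $-1$ and $\ord_\xi\kappa(\omega)=1/\theta_j-3$.
\end{Lemma}

\Proof Since $\dot\zeta=u_0(\zeta)^2$, we have
\[Y_0=\frac{\ddot\zeta}{2\dot\zeta},\quad Y_1=Y_0-\frac{\dot\zeta}{\zeta},
\quad Y_2=Y_0-\frac{\dot\zeta}{\zeta-1},\quad
\kappa(\omega)=\frac{e^t\dot\zeta^3}{\zeta^2(\zeta-1)^2}.\]
In the first case $u_0(z_0)\ne0$, because $\xi$ is finite. So $\zeta$ is
holomorphic at $\xi$ with $\dot\zeta(\xi)\ne0$, and the claim follows.

In the second case the local exponents of (\ref{eq:ode}) differ by $\theta_j$,
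and $0<\theta_j<1$. So some quotient of two solutions equals $x^{\theta_j}$,
where $x$ is a holomorphic local coordinate vanishing at $j$. This quotient is
a homographic function of $\tau$, so $x$ is $(t-\xi)^{1/\theta_j}$ times a
holomorphic unit. For $j=0,1,\infty$ respectively, $\zeta$, $\zeta-1$, $\zeta$
is therefore a Puiseux series of order $m=1/\theta_0$, $1/\theta_1$,
$-1/\theta_\infty$. The formulas above give $\ord_\xi\kappa(\omega)=|m|-3$ and
\[Y_i=\frac{\pm m-1}{2}\,(t-\xi)^{-1}+\mbox{terms of higher order}.\]
The coefficient is non-zero since $|m|>1$.\eop

\section{Stable ideals.\label{sec:stable}}

This section contains the proof of Proposition~\ref{prop:ram}.

\begin{Lemma}\label{lem:dense}
The monodromy group $\Omega$ of {\rm(\ref{eq:ode})} is Zariski dense in
$\SL_2(\CC)$.
\end{Lemma}

\Proof A proper algebraic subgroup of $\SL_2(\CC)$ is finite or preserves a set
of one or two points of $\PP_1(\CC)$ (\cite{Ko}, section 1). In the basis of
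Schwarz's theorem, $\Omega$ acts by isometries of $B$, which include the
rotation of angle $2\pi\theta_j$ about each $s_j$. At least two of the
$\theta_j$ are less than $1/2$. The squares of the two corresponding rotations
are non-trivial, and their sets of fixed points $\{s_j,1/\bar s_j\}$ are
disjoint. So $\Omega$ preserves no set of one or two points. It is not finite
either, since a finite group of isometries of $B$ has a fixed point.\eop

\subsection{End of the proof of Proposition \ref{prop:ram}.}

Let $p=(p_1,\ldots,p_5)$ satisfy $\kappa(p)\ne0$. We can choose successively
$z_0\ne0,1$ and initial values at $z_0$, with $u_0(z_0)\neq0$, such that at
this point
\[\frac{z_0-1}{z_0}=\frac{p_3-p_4}{p_3-p_5},\qquad u_0^2=z_0(p_3-p_4),\qquad
u_0u_0'=p_3,\qquad u_1=p_1u_0,\]
and $u_0u_1'-u_0'u_1=1$. By (\ref{eq:diff}), the functions $\tau,y_0,y_1,y_2$
take the values $p_1,p_3,p_4,p_5$ at $z_0$. By Lemma~\ref{lem:system}, the
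trajectory of $D$ through $p$ is $\omega=(t,\lambda e^t,Y_0,Y_1,Y_2)$ for some
$\lambda\ne0$. We must show that the $D$-stable ideal
${\cal P}=\{P:P(\omega)=0\}$ is zero. Put ${\cal R}=\CC[X_1,X_3,X_4,X_5]$.

\medskip

\noindent{\bf(1)} {\em We have ${\cal P}\cap{\cal R}=(0)$.} The formulas
(\ref{eq:y}) express $(\tau,y_0,y_1,y_2)$ as a rational function of $z$ and of
the matrix
${\bf U}=\left(\begin{smallmatrix}u_0&u_1\\u_0'&u_1'\end{smallmatrix}\right)$.
We have just seen that this rational map from $\CC\times\SL_2(\CC)$ to $\CC^4$
has dense image. After clearing denominators, a non-zero element of
${\cal P}\cap{\cal R}$ would thus give a non-zero regular function $G$ on
$\CC\times\SL_2(\CC)$ with $G(z,{\bf U}(z))=0$ near $z_0$. By analytic
continuation, $G(z,{\bf U}(z)\phi)=0$ for all $\phi\in\Omega$, hence for all
$\phi\in\SL_2(\CC)$ by Lemma~\ref{lem:dense}. This forces $G=0$, a
contradiction.

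\medskip

\noindent{\bf(2)} Suppose that ${\cal P}$ contains a non-zero
$Q=A_0+A_1X_2+\cdots+A_mX_2^m$, with $A_i\in{\cal R}$ and $m$ minimal. Then
$m\ge1$ by step (1). Since $\lambda e^t\ne0$, a factor $X_2$ can be removed
from any element of ${\cal P}$. So ${\cal P}$ contains no non-zero multiple of
$X_2$ of degree $\le m$ in $X_2$. It follows that $A_0\ne0$ and that
$A_0\,DQ-Q\,DA_0=0$. The coefficient of $X_2^m$ in this identity gives
\[mA_0A_m=A_m\,DA_0-A_0\,DA_m.\]
Give $X_1$ the weight $-1$ and $X_3,X_4,X_5$ the weight $1$. On ${\cal R}$ the
derivation $D$ is homogeneous of weight $1$. If $w$ is the least weight of a
monomial of $A_0A_m$, every monomial on the right has weight at least $w+1$.
This is a contradiction.\eop

\section{Proof of Theorem \ref{th:main}.\label{sec:proof}}

Until subsection~\ref{sub:end}, the data $n,s,D,\kappa,\rho$ are those of
Proposition~\ref{prop:gen}. For a tuple $d=(d_1,\ldots,d_n)$ of positive
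integers, put
\[V(d)=\{P\in\cA:\deg_{X_i}P<d_i\mbox{ for all }i\},\qquad
\dim V(d)=d_1\cdots d_n.\]

\noindent{\bf Definition.} The space $V=V(d)$ is a {\em box of side $N$} if
$d_i\le N$ for $i\le s$ and $d_i=N$ for $i>s$. For an integer $k\ge1$ we put
\[V_k=V(\lceil d_1/k\rceil,\ldots,\lceil d_n/k\rceil).\]

Thus $V_k$ is a box of side $\lceil N/k\rceil$, its dimension is at least
$k^{-n}\dim V$, and a product of $k$ elements of $V_k$ lies in $V$. For a prime
ideal $\fp$ and a subspace $W$ of $\cA$, we write $H(\fp,W)$ for the dimension
of the image of $W$ in $\cA/\fp$.

\subsection{Two consequences of the Ramanujan property.}

\begin{Lemma}\label{lem:bounded}
Let $W\subset\cA$ be a subspace of finite dimension. Then $v(P)$ is bounded
uniformly over all non-zero $P\in W$ and all arcs satisfying
{\rm(\ref{eq:arc})}.
\end{Lemma}

\Proof Let $G=\sum\Lambda_iP_i$, where $(P_i)$ is a basis of $W$ and the
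$\Lambda_i$ are new variables with $D\Lambda_i=0$. The ideal generated by all
the $D^jG$ is generated by $G,\ldots,D^mG$ for some $m$. By the Ramanujan
property, each $\Lambda_i\kappa$ vanishes on its zero set. So it contains all
the $(\Lambda_i\kappa)^e$ for some $e$. Specialising the $\Lambda_i$, we find
$\kappa^e\in(P,\ldots,D^mP)$ for every non-zero $P\in W$. Hence
$v(P)-m\le e\rho$.\eop

\begin{Lemma}\label{lem:relation}
Let $V=V(d)$ be a box, $k\ge1$ and $J=(3k)^n$. Suppose that $P\ne0$ and that
$P,DP,\ldots,D^JP$ lie in $V(2d)$. Then every prime ideal containing these
polynomials contains $\kappa$ or a non-zero element of $V_k$.
\end{Lemma}

\Proof The linear map
\[V_k^{\oplus(J+1)}\longrightarrow V(3d),\qquad
(A_0,\ldots,A_J)\longmapsto\sum A_jD^jP\]
is not injective, because $(J+1)k^{-n}>3^n$. So there are $m$ with
$1\le m\le J$ and a non-zero $A\in V_k$ such that
\[A\,D^mP\in(P,DP,\ldots,D^{m-1}P).\]
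The ideal generated by $P,\ldots,D^{m-1}P$ in $\cA[1/A]$ is then $D$-stable,
and contains every $D^jP$. At a common zero of $P,\ldots,D^JP$ where $A\ne0$,
all the $D^jP$ therefore vanish, and so does $\kappa$. By the Nullstellensatz,
$A\kappa$ belongs to every prime ideal containing $P,\ldots,D^JP$.\eop

\subsection{Two lemmas on prime ideals.}

The derivation plays no role here. We recall three standard facts.
\begin{itemize}
\item[(i)] The degree of an irreducible projective variety is the sum of the
degrees of the components of a proper hyperplane section, each counted with the
length of its local ring in the section (\cite{Hs}, theorem I.7.7).
\item[(ii)] On an irreducible projective variety of dimension $n$ and degree
$\delta$, the linear forms restrict to a vector space of dimension at most
$\delta+n$ (\cite{Hr}, corollary 18.12).
\item[(iii)] Let $\cB$ be a finitely generated domain over $\CC$. A fraction
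that lies in $\cB_\fP$ for every prime $\fP$ of height one is integral over
$\cB$. Indeed, it has no pole in codimension one on the normalisation, so it is
regular there (\cite{Hs}, proposition II.6.3A).
\end{itemize}

\begin{Lemma}\label{lem:product}
Put $c_3=2(n+2)!$. Let $W=V(d)$ with all $d_i\ge2$, and let
$f_0,\ldots,f_J\in W$. There is a list $\fp_1,\ldots,\fp_r$ of prime ideals
containing all the $f_j$, possibly empty or with repetitions, such that
\begin{equation}\label{eq:budget}
\sum_{i=1}^rH(\fp_i,W)\le c_3\dim W,
\end{equation}
and such that, for every arc and every choice of $Q_i\in\fp_i$,
\begin{equation}\label{eq:product}
\min_jv(f_j)\le\sum_{i=1}^rv(Q_i).
\end{equation}
\end{Lemma}

\Proof Let $T$ be a new variable. The ring
\[\cB=\cA[T,f_0/T,\ldots,f_J/T]\subset\cA[T,1/T]\]
is a domain of dimension $n+1$. It is generated by the vector space
$E=W+\CC T+\sum\CC f_j/T$, which contains $1$. Thus $E$ is the space of affine
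linear functions for an embedding of $\operatorname{Spec}\cB$ in an affine
space. Let $Z$ be the projective closure. The value at $m$ of its Hilbert
function is the dimension of the span of the products of $m$ elements of $E$.
These products lie in $\sum_{|l|\le m}T^lV(md)$, a space of dimension
$(2m+1)m^n\dim W$. Letting $m$ tend to infinity, we get
\[\deg Z\le2(n+1)!\dim W.\]

Let $\fP$ run through the minimal primes over $T\cB$, and let $\ell(\fP)$ be
the length of $\cB_\fP/T\cB_\fP$. Our list consists of the ideals
$\fP\cap\cA$, each repeated $\ell(\fP)$ times. They contain $f_j=T\cdot f_j/T$.
Each $\fP$ defines a component $Z_\fP$, of dimension $n$, of the section of $Z$
by the hyperplane $T=0$. Since $W\subset E$, facts (ii) and (i) give
\[H(\fP\cap\cA,W)\le(n+1)\deg Z_\fP,\qquad
\sum_\fP\ell(\fP)\deg Z_\fP\le\deg Z.\]
This proves (\ref{eq:budget}).

In a local ring of length $\ell$, a product of $\ell$ non-units is zero. So
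$g=Q_1\cdots Q_r/T$ lies in each of the rings $\cB_\fP$. At every other prime
of height one, $T$ is a unit. By (iii), $g$ is integral over $\cB$. Take a
rational number $\mu$ with $0\le\mu\le\min_jv(f_j)$, and substitute the arc for
$(X_1,\ldots,X_n)$ and $(t-\xi)^\mu$ for $T$. The elements of $\cB$ become
series of non-negative order. So does $g$, being integral over $\cB$. Thus
$\mu\le\sum v(Q_i)$, which proves (\ref{eq:product}).\eop

\begin{Lemma}\label{lem:small}
Let $V$ be a box of side $N>k$. Let $\fp$ be a prime ideal containing a
non-zero element of $V_k$, but no polynomial $X_n-\lambda$ with
$\lambda\in\CC$. Then $\fp$ contains a non-zero element of a box
$V'\subset V_k$ such that
\[\dim V'\le\frac{2^{n+1}}{k}\,H(\fp,V).\]
\end{Lemma}

\Proof Put $h=H(\fp,V_k)$. Since $1,X_n\in V_k$, the hypotheses give
$2\le h<\dim V_k$. Let $V'\subset V_k$ be a box of dimension $>h$, minimal for
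inclusion. It contains a non-zero element of $\fp$. The box $(V')_2$ is
strictly smaller, so its dimension is at most $h$, and $\dim V'\le2^nh$.

It remains to check that $H(\fp,V)\ge k(h-1)$, since $h-1\ge h/2$. This is a
case of Hopf's lemma on products of vector spaces. Expansion at a smooth point
embeds $\cA/\fp$ in a ring of formal power series. Order the exponents
lexicographically, and choose a basis $g_1,\ldots,g_h$ of the image of $V_k$
whose lowest exponents increase strictly. The $k(h-1)$ products
\[g_i^{k-l}g_{i+1}^l\qquad(1\le i<h,\quad0\le l<k)\]
lie in the image of $V$. Their lowest exponents are distinct, so they are
linearly independent.\eop

\subsection{The multiplicity estimate: proof of Proposition \ref{prop:gen}.}

We first fix the constants. Let $\delta\ge1$ be an integer bounding the total
degrees of the $DX_i$, so that $D$ raises each partial degree by at most
$\delta$. Put
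\[k=2^{2n+2}c_3,\qquad J=(3k)^n,\qquad N_0=J\delta>k.\]
By Lemma~\ref{lem:bounded} there is $c_4\ge\rho$ such that, for all arcs
satisfying (\ref{eq:arc}), $v(Q)\le c_4$ whenever $Q\ne0$ has all its partial
degrees $<N_0$. Put
\[C=2(J+2^nc_3c_4).\]
Fix such an arc. The proposition amounts to the following assertion, which we
prove by induction on $N$: {\em if $V=V(d)$ is a box of side $N$ and $P\in V$
is non-zero, then $v(P)\le C\dim V$.}

For $N\le N_0$ we have $v(P)\le c_4\le C$. Let $N>N_0$. The polynomials
$P,DP,\ldots,D^JP$ lie in $W=V(2d)$, because their degrees in $X_1,\ldots,X_s$
do not grow and the others grow by at most $J\delta<N$. Let
$\fp_1,\ldots,\fp_r$ be the list attached to them by Lemma~\ref{lem:product}.
We claim that each $\fp_i$ contains a polynomial $Q_i$ with
\begin{equation}\label{eq:step}
v(Q_i)\le\Bigl(c_4+\frac{2^{n+1}C}{k}\Bigr)H(\fp_i,W).
\end{equation}
If $\fp_i$ contains $\kappa$ or some $X_n-\lambda$, we take this polynomial:
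its order is at most $c_4$, and $H(\fp_i,W)\ge1$. Otherwise
Lemmas~\ref{lem:relation} and~\ref{lem:small} provide a non-zero $Q_i\in\fp_i$
in a box of side at most $\lceil N/k\rceil<N$ and of dimension at most
$2^{n+1}H(\fp_i,W)/k$. Then (\ref{eq:step}) follows from the induction
hypothesis.

Now combine (\ref{eq:arc}), (\ref{eq:product}), (\ref{eq:step}) and
(\ref{eq:budget}), recalling that $\dim W=2^n\dim V$:
\begin{eqnarray*}
v(P)&\le&J+\min_{j\le J}v(D^jP)\ \le\ J+\sum_{i=1}^rv(Q_i)\\
&\le&J+\Bigl(c_4+\frac{2^{n+1}C}{k}\Bigr)2^nc_3\dim V\\
&=&J+\Bigl(2^nc_3c_4+\frac C2\Bigr)\dim V\ \le\ C\dim V.
\end{eqnarray*}
This completes the induction.\eop

\subsection{End of the proof of Theorem \ref{th:main}.\label{sub:end}}

We return to $n=5$ and to the pair $(D,\kappa)$ of
Proposition~\ref{prop:ram}. The derivation (\ref{eq:D}) does not increase the
degrees in $X_1,X_2$, so we take $s=2$. Consider a germ at $\xi$ above $z_0$,
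and put $\omega=(t,e^t,Y_0,Y_1,Y_2)$. We show that
\begin{equation}\label{eq:final}
\ord_\xi F\le c_5(e_1+1)(e_2+1)\bigl(1+\max_{1\le i\le5}e_i\bigr)^3,
\end{equation}
with $c_5$ depending only on $\alpha,\beta,\gamma$.

If $z_0\ne0,1,\infty$, then by Lemmas~\ref{lem:system} and~\ref{lem:local} the
tuple $\omega$ is an arc satisfying (\ref{eq:arc}) with $\rho=0$, and
Proposition~\ref{prop:gen} gives (\ref{eq:final}).

If $z_0=j\in\{0,1,\infty\}$, the $Y_i$ have order $-1$, and we use the arc
\[\tilde\omega=(t,e^t,1/Y_0,1/Y_1,1/Y_2).\]
Let $\iota$ be the involution that replaces $X_3,X_4,X_5$ by their inverses,
and put
\[\Pi=X_3X_4X_5,\qquad\tilde D=\Pi^2\,(\iota\circ D\circ\iota),\qquad
\tilde\kappa=\Pi\kappa=-\Pi^3\iota(\kappa).\]
Then
\[\tilde DX_1=\Pi^2,\quad\tilde DX_2=\Pi^2X_2,\quad
\tilde DX_i=\Pi^2(X_i^2\,\iota(L)-1)\quad(i=3,4,5).\]
So $\tilde D$ is a derivation of $\cA$ that does not increase the degrees in
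$X_1,X_2$. The map $\iota$ is an automorphism of the open set
$\tilde\kappa\ne0$, and there it carries the trajectories of $D$ to those of
$\tilde D$, up to a change of parameter. Hence $(\tilde D,\tilde\kappa)$ has
the Ramanujan property. By Lemmas~\ref{lem:system} and~\ref{lem:local},
\[(\tilde DQ)(\tilde\omega)=\Pi(\tilde\omega)^2\frac d{dt}Q(\tilde\omega),
\qquad\ord_\xi\tilde\kappa(\tilde\omega)=9+\ord_\xi\kappa(\omega)
=6+1/\theta_j.\]
So $\tilde\omega$ satisfies (\ref{eq:arc}) for this pair, with
$\rho=6+1/\theta_j$. The polynomial
$\tilde P=X_3^{e_3}X_4^{e_4}X_5^{e_5}\,\iota(P)$ has degree at most $e_i$ in
$X_i$, and
\[\ord_\xi\tilde P(\tilde\omega)=\ord_\xi F+e_3+e_4+e_5\ge\ord_\xi F.\]
Proposition~\ref{prop:gen}, applied to $\tilde P$, gives (\ref{eq:final})
again. We take for $c_5$ the largest of the four constants obtained.

If $P$ is constant, the theorem is trivial. Otherwise
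$1+\max_ie_i\le1+M_2\le2M_2$, and (\ref{eq:final}) yields
$\ord_\xi F\le c_2M_1M_2^4$ with $c_2=16c_5$. If the total degree of $P$ is at
most $N$, then $M_1$ and $M_2$ are at most $2N$; and $M_1=1$ when $e_1=0$ or
$e_2=0$. This gives the last two assertions of Theorem~\ref{th:main}.\eop

\begin{thebibliography}{99}

\bibitem{Bi} G. Binyamini. {\em Multiplicity estimates, analytic cycles and
Newton polytopes.} arXiv:1407.1183.

\bibitem{BS} G. Binyamini, Y. Salant. {\em Sharp zero estimates for
trajectories of polynomial vector fields.} arXiv:2609.24148.

\bibitem{Br} W. D. Brownawell. {\em A pure power product version of the Hilbert
Nullstellensatz.} Michigan Math. J. 45 (1998), 581--597.

\bibitem{EL} L. Ein, R. Lazarsfeld. {\em A geometric effective
Nullstellensatz.} Invent. Math. 137 (1999), 427--448.

\bibitem{Fo1} T. J. Fonseca. {\em Algebraic independence for values of integral
curves.} arXiv:1710.00563.

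\bibitem{Fo2} T. J. Fonseca. {\em Higher Ramanujan equations and periods of
abelian varieties.} arXiv:1807.11044.

\bibitem{Fo} L. R. Ford. {\em Automorphic functions.} Second edition, Chelsea,
1951.

\bibitem{Hr} J. Harris. {\em Algebraic geometry. A first course.} Graduate
Texts in Math. 133, Springer, 1992.

\bibitem{Hs} R. Hartshorne. {\em Algebraic geometry.} Graduate Texts in Math.
52, Springer, 1977.

\bibitem{Ko} J. Kovacic. {\em An algorithm for solving second order linear
homogeneous differential equations.} J. Symbolic Comput. 2 (1986), 3--43.

\bibitem{Ma} K. Mahler. {\em On algebraic differential equations satisfied by
automorphic functions.} J. Austral. Math. Soc. 10 (1969), 445--450.

\bibitem{Ne} Yu. V. Nesterenko. {\em Modular functions and transcendence
questions.} Sb. Math. 187 (1996), 1319--1348.

\bibitem{NP} Yu. V. Nesterenko, P. Philippon (eds.). {\em Introduction to
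algebraic independence theory.} Lecture Notes in Math. 1752, Springer, 2001.

\bibitem{Ni} Keiji Nishioka. {\em A conjecture of Mahler on automorphic
functions.} Arch. Math. 53 (1989), 46--51.

\bibitem{Pe} F. Pellarin. {\em Lemmes de multiplicit\'e associ\'es aux groupes
triangulaires de Riemann-Schwarz.} arXiv:math/0407380.

\bibitem{Zu} W. Zudilin. {\em The hypergeometric equation and Ramanujan
functions.} Ramanujan J. 7 (2003), 435--447.

\end{thebibliography}

\end{document}
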